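\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\vspace{-3em}A formula for the deficit in Khinchin inequalities\\ for uniforms on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gaussian interpolation and the divergence theorem give an exact formula for the deficit in the sharp Khinchin inequality for random vectors uniform on spheres. The stability theorem of Jakimiuk, Tang and Tkocz follows in a few lines, with a better constant.
\end{abstract}

\section{Introduction}

For $p \geq 2$, the $p$-th moment of a weighted sum of independent vectors uniform on a sphere in $\R^d$, $d \geq 2$, is at most that of the Gaussian vector with the same covariance \cite{BC, KK}. Jakimiuk, Tang and Tkocz \cite{JTT} showed that the gap is at least a multiple of the sum of the fourth powers of the weights. This note gives a short proof of their theorem. We compute the gap exactly, and it comes out as that very sum, with each term multiplied by a moment which is easy to bound from below.

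\subsection{New results}

Fix $d \geq 2$ and write $|\cdot|$ for the Euclidean norm. Let $\xi_1, \xi_2, \dots$ be independent and uniform on the unit sphere $S^{d-1} \subset \R^d$, and let $Z$ be a centred Gaussian vector in $\R^d$ with covariance $\frac1d I_d$. Put
\[
\kappa_{p,d} = \frac{p(p-2)(p+d-2)(p+d-4)}{4d^2(d+2)}.
\]
Our main goal is the following form of \cite[Theorem 1]{JTT}.

\begin{theorem}\label{thm:main}
If $p \geq 2$, $n \geq 1$ and the real numbers $a_1, \dots, a_n$ satisfy $\sum a_j^2 = 1$, then
\begin{equation}\label{eq:main}
\E\bigg|\sum_{j=1}^n a_j\xi_j\bigg|^p \leq \E|Z|^p - C_{p,d}\sum_{j=1}^n a_j^4,
\qquad
C_{p,d} = \begin{cases} \kappa_{p,d}, & 2 \leq p \leq 4, \\[2pt] \frac{2}{d+2}\E|Z|^p, & p > 4. \end{cases}
\end{equation}
Moreover, the constant obtained in \cite{JTT},
\[
c_{p,d} = \frac{(p+d-2)(p+d-4)}{24d^2(d+2)}\cdot \begin{cases} 3p(p-2), & 2 \leq p \leq 4, \\ 1, & p > 4, \end{cases}
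\]
satisfies $C_{p,d} = 2c_{p,d}$ for $2 \leq p \leq 4$ and $C_{p,d} \geq 24c_{p,d}$ for $p > 4$.
\end{theorem}

\emph{Remark.} Taking $n=1$ shows that no constant larger than $\E|Z|^p - 1$ is admissible. For fixed $2 < p \leq 4$, both this number and $C_{p,d}$ are asymptotic to $\frac{p(p-2)}{4d}$ as $d \to \infty$. For $p > 4$, the constant $C_{p,d}$ is optimal up to a factor of at most $\frac{d+2}{2}$, uniformly in $p$.

\medskip

The same tools also give the companion result for sums of a fixed length, \cite[Theorem 2]{JTT}, where $0.385$ stands in place of the $\frac12$ below. It is not used in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:diag}
Under the assumptions of Theorem \ref{thm:main},
\[
\E\bigg|\sum_{j=1}^n a_j\xi_j\bigg|^p \leq \E\bigg|\sum_{j=1}^n \frac{\xi_j}{\sqrt n}\bigg|^p - \tilde C_{p,d}\sum_{j=1}^n \Big(a_j^2 - \frac1n\Big)^2,
\qquad
\tilde C_{p,d} = \begin{cases} \kappa_{p,d}, & 2 \leq p \leq 4, \\[2pt] \frac12\cdot\frac{p(p-2)}{4d}, & p > 4. \end{cases}
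\]
\end{theorem}

\subsection{Previous work}

The inequalities without a deficit are due to K\"onig and Kwapie\'n \cite{KK} and to Baernstein and Culverhouse \cite{BC}. The latter identified $\Delta^2|x|^p \geq 0$ as the reason behind them, and this fact drives our proof too.

To our knowledge, the only earlier proof of the deficit bound for $d \geq 2$ is that of \cite{JTT}. It replaces the summands by Gaussians one at a time and estimates a Taylor remainder at each step. For $p > 4$ that estimate degenerates when one weight dominates, so the argument splits according to the size of $\max|a_j|$. It then calls on the Schur concavity theorem of \cite{BC}, and on the sharp lower Khinchin inequalities for exponents in $(0,2)$ together with estimates for the Gamma function. None of these steps is needed here, and no Khinchin inequality is assumed. We do keep two observations from \cite{JTT}: Jensen's inequality handles the exponent $p-4$ when it is negative, and monotonicity of spherical means handles it when it is positive.

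For random signs ($d=1$), deficit bounds were proved by Jakimiuk \cite{J} for $p \geq 3$; see also \cite{BMNO}, and \cite{CS} for even moments of more general laws. Gao and Qian \cite{GQ} found the optimal constant for $p \geq 4$. Their Lemma 2.1 already implies the case $d=1$, $p \geq 4$ of \eqref{eq:main}. It rests on the sharp Khinchin inequality at the exponent $p-2$, so that approach does not reach $2<p<4$.

Our techniques are standard in normal approximation. The interpolation goes back to Slepian \cite{Sl} and underlies the generator approach to Stein's method \cite{Bar, Go}. Replacing one sign by a variable uniform on $[-1,1]$ is an instance of the zero-bias transformation of Goldstein and Reinert \cite{GR}, and was applied to Khinchin inequalities in \cite{BMNO, GQ}. Its spherical version, identity \eqref{eq:first} below, appears in \cite{JTT}, and Tang and Tkocz \cite{TT} use it in $\R^3$ to compare moments of orders $1$ and $-1$. What we add is the combination of these tools in the exact formula of Lemma \ref{lm:formula}.

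\section{Proofs}

Let $\xi$ be uniform on $S^{d-1}$, let $U, U_1, U_2, \dots$ be uniform on the unit ball $B_2^d$, and let $V$ have density $\frac{d+2}{2}(1-|x|^2)$ with respect to the law of $U$. This is a probability density because $\E|U|^2 = \frac{d}{d+2}$. All these vectors, the $\xi_j$ and $Z$ are taken independent. Both theorems are trivial for $p = 2$, so we assume $p > 2$, and abbreviate $\kappa = \kappa_{p,d}$.

For $s > 0$, the identity $\Delta|x|^s = s(s+d-2)|x|^{s-2}$ holds on all of $\R^d$ in the sense of distributions. Indeed, the boundary terms in Green's formula on the sphere of radius $r$ about $0$ are $O(r^{s+d-2})$, and $d \geq 2$. Applying it twice gives
\begin{equation}\label{eq:bilap}
\Delta^2|x|^p = 4d^2(d+2)\kappa\,|x|^{p-4}.
\end{equation}
We shall only use \eqref{eq:bilap} after convolution with a Gaussian density, which turns it into a pointwise identity between smooth functions.

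\subsection{Overview}

Let $S = \sum a_j\xi_j$. We differentiate the $p$-th moment of $\sqrt{t}S + \sqrt{1-t}Z$ in $t$. Integration by parts leaves the Gaussian vector as it is, but turns the sphere in the $j$-th summand into a ball, and produces a factor $a_j^2$. The derivative is thus a weighted sum of differences between a ball average and a sphere average of $\Delta|x|^p$. Each difference is an average of $\Delta^2|x|^p$ times a second factor $a_j^2$. This accounts for both the sign of the deficit and the fourth powers.

\subsection{Main lemmas}

\begin{lemma}\label{lm:parts}
For $f \in C^2(\R^d)$ and $b \in \R$,
\begin{align}
\E\scal{\nabla f(b\xi)}{\xi} &= \frac{b}{d}\,\E\Delta f(bU), \label{eq:first}\\
\E f(b\xi) - \E f(bU) &= \frac{b^2}{d(d+2)}\,\E\Delta f(bV). \label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
By scaling, we may take $b=1$. The divergence theorem says that $\E\scal{F(\xi)}{\xi} = \frac1d\E\dv F(U)$ for every $C^1$ vector field $F$. For \eqref{eq:first}, take $F = \nabla f$. For \eqref{eq:second}, take
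\[
F(x) = f(x)x + \tfrac12(1-|x|^2)\nabla f(x),
\]
for which $\scal{F(\xi)}{\xi} = f(\xi)$ and $\dv F(x) = d\, f(x) + \frac12(1-|x|^2)\Delta f(x)$.
\end{proof}

\begin{lemma}\label{lm:formula}
Let $S = \sum_{j=1}^n a_j\xi_j$ with $\sum a_j^2 = 1$. Then
\begin{equation}\label{eq:formula}
\E|Z|^p - \E|S|^p = \kappa\sum_{j=1}^n a_j^4\int_0^1 2t\,\E|W_{j,t}|^{p-4}\,\dd t,
\end{equation}
where $W_{j,t} = \sqrt{t}\big(a_jV + \sum_{k \neq j}a_k\xi_k\big) + \sqrt{1-t}\,Z$.
\end{lemma}

\begin{proof}
Let $\varphi(x) = |x|^p$, a $C^2$ function. Put $X_t = \sqrt{t}S + \sqrt{1-t}Z$ and $g(t) = \E\varphi(X_t)$. Then $g$ is continuous on $[0,1]$, and for $0 < t < 1$,
\[
g'(t) = \frac{1}{2\sqrt t}\sum_{j=1}^n a_j\E\scal{\nabla\varphi(X_t)}{\xi_j} - \frac{1}{2\sqrt{1-t}}\E\scal{\nabla\varphi(X_t)}{Z}.
\]
Fix $t$ and set $Y_j = X_t - \sqrt t a_j\xi_j$ and $f_j(x) = \E\Delta\varphi(x+Y_j)$. By \eqref{eq:first}, applied conditionally on $Y_j$, and by Gaussian integration by parts,
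\begin{align*}
\E\scal{\nabla\varphi(X_t)}{\xi_j} &= \frac{\sqrt t a_j}{d}\,\E f_j(\sqrt t a_jU), \\
\E\scal{\nabla\varphi(X_t)}{Z} &= \frac{\sqrt{1-t}}{d}\,\E\Delta\varphi(X_t).
\end{align*}
Now $\E\Delta\varphi(X_t) = \E f_j(\sqrt t a_j\xi)$ for every $j$, and $\sum a_j^2 = 1$, so
\[
-g'(t) = \frac{1}{2d}\sum_{j=1}^n a_j^2\Big[\E f_j(\sqrt t a_j\xi) - \E f_j(\sqrt t a_jU)\Big].
\]
Since $Y_j$ is a nondegenerate Gaussian vector plus an independent bounded one, $f_j$ is smooth, and $\Delta f_j(x) = 4d^2(d+2)\kappa\,\E|x+Y_j|^{p-4}$ by \eqref{eq:bilap}. Hence \eqref{eq:second} gives
\[
-g'(t) = 2t\kappa\sum_{j=1}^n a_j^4\,\E|\sqrt t a_jV + Y_j|^{p-4}.
\]
As $\sqrt t a_jV + Y_j = W_{j,t}$, integrating over $(0,1)$ yields \eqref{eq:formula}.
\end{proof}

\subsection{An auxiliary lemma}

Two elementary facts serve the range $p > 4$.

\begin{lemma}\label{lm:aux}
Let $q > 0$.

\emph{(i)} For $y \in \R^d$, the function $r \mapsto \E|y + r\xi|^q$ is nondecreasing on $[0,\infty)$.

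\emph{(ii)} If $X \geq 0$, $\E X^2 = 1$ and $\E X^4 \leq 2$, then $\E X^q \geq \frac12$.
\end{lemma}

\begin{proof}
Part (i) is the monotonicity of spherical means of the continuous subharmonic function $|x|^q$. In (ii), use Jensen's inequality if $q \geq 2$, and $X^q \geq \min\{X^2,1\} \geq X^2 - \frac14X^4$ if $q < 2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We bound the integral in \eqref{eq:formula} from below.

\emph{Case 1: $2 < p \leq 4$.} The summands of $W_{j,t}$ are independent and centred, and $|V| \leq 1$, so $\E|W_{j,t}|^2 \leq 1$. The function $u \mapsto u^{(p-4)/2}$ is convex and nonincreasing, so Jensen's inequality gives $\E|W_{j,t}|^{p-4} \geq 1$. Thus \eqref{eq:main} holds with the constant $\kappa = 2c_{p,d}$.

\emph{Case 2: $p > 4$.} The vector $W_{j,t}$ is $\sqrt{1-t}Z$ plus an independent rotationally invariant vector. By Lemma \ref{lm:aux}(i), dropping the latter can only decrease the moment of order $p-4$. Therefore
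\[
\int_0^1 2t\,\E|W_{j,t}|^{p-4}\,\dd t \geq \E|Z|^{p-4}\int_0^1 2t(1-t)^{\frac{p-4}{2}}\,\dd t = \frac{8\,\E|Z|^{p-4}}{p(p-2)},
\]
and \eqref{eq:main} holds with the constant
\[
\frac{2(p+d-2)(p+d-4)}{d^2(d+2)}\,\E|Z|^{p-4} = 48c_{p,d}\,\E|Z|^{p-4}.
\]
The recursion $\E|Z|^{s+2} = \frac{s+d}{d}\E|Z|^s$, $s \geq 0$, shows that this constant equals $\frac{2}{d+2}\E|Z|^p$. It is at least $24c_{p,d}$ by Lemma \ref{lm:aux}(ii), since $\E|Z|^2 = 1$ and $\E|Z|^4 = 1 + \frac2d \leq 2$. \hfill\qed

\subsection{Proof of Theorem \ref{thm:diag}}

This time we interpolate linearly between the squared weights and $(\frac1n, \dots, \frac1n)$, as in the proof of the Schur--Ostrowski criterion \cite{MOA}. We need a version of \eqref{eq:second} for two summands. On the Fourier side it is Lommel's integral for Bessel functions \cite[\S5.11]{Wat}, but a direct proof is short. Let $R$ be independent of everything else, with density $(d+2)r^{d+1}$ on $[0,1]$. This variable, as well as a passage to the sphere $S^{d+1}$, also occurs in the proof given in \cite{JTT}.

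\begin{lemma}\label{lm:two}
For $f \in C^2(\R^d)$ and $a, b \in \R$,
\[
\E f(a\xi_1 + bU_2) - \E f(aU_1 + b\xi_2) = \frac{a^2-b^2}{d(d+2)}\,\E\Delta f\big(R(aU_1+bU_2)\big).
\]
\end{lemma}

\begin{proof}
In polar coordinates, $r^d\,\E f(y + rbU_2) = d\int_0^r s^{d-1}\E f(y+sb\xi_2)\,\dd s$ for $y \in \R^d$. Together with \eqref{eq:first}, this gives
\[
\frac{\dd}{\dd r}\Big[r^d\,\E f(ra\xi_1 + rbU_2)\Big] = d\,r^{d-1}\E f(ra\xi_1 + rb\xi_2) + \frac{a^2}{d}r^{d+1}\E\Delta f(raU_1 + rbU_2).
\]
By symmetry, the derivative of $r^d\,\E f(raU_1 + rb\xi_2)$ is the same expression with $\frac{b^2}{d}$ in place of $\frac{a^2}{d}$. Subtract and integrate over $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Fix $\varepsilon > 0$ and let $\psi(y) = \E|y+\varepsilon Z|^p$, a smooth function. For $x \in [0,\infty)^n$, put $G(x) = \E\psi(\sum_k\sqrt{x_k}\xi_k)$. If all the $x_k$ are positive, then \eqref{eq:first} gives
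\[
\partial_iG(x) = \frac{1}{2d}\,\E\Delta\psi\Big(\sqrt{x_i}U_i + \sum_{k \neq i}\sqrt{x_k}\xi_k\Big).
\]
For $i \neq j$, Lemma \ref{lm:two} (conditionally on the other summands) and \eqref{eq:bilap} then yield
\begin{equation}\label{eq:schur}
\partial_iG(x) - \partial_jG(x) = -2\kappa(x_i-x_j)\,\E|W|^{p-4},
\end{equation}
where $W = R(\sqrt{x_i}U_i + \sqrt{x_j}U_j) + \sum_{k \neq i,j}\sqrt{x_k}\xi_k + \varepsilon Z$. We claim that if $\sum x_k = 1$, then
\begin{equation}\label{eq:claim}
\kappa\,\E|W|^{p-4} \geq K, \qquad \text{where } K = \frac{\tilde C_{p,d}}{1+\varepsilon^2}.
\end{equation}

\emph{Case 1: $2 < p \leq 4$.} Here $\E|W|^2 \leq 1+\varepsilon^2$, so Jensen's inequality gives $\E|W|^{p-4} \geq (1+\varepsilon^2)^{(p-4)/2} \geq (1+\varepsilon^2)^{-1}$.

\emph{Case 2: $p > 4$.} Let $q = p-4$. By Lemma \ref{lm:aux}(i), we may drop $\varepsilon Z$ and shrink each remaining $\xi_k$ to $RU_k$, so
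\[
\E|W|^q \geq \E R^q\cdot\E\Big|\sum_k\sqrt{x_k}U_k\Big|^q.
\]
Let $\zeta_1, \dots, \zeta_n$ be independent and uniform on $S^{d+1} \subset \R^{d+2}$. The projection of $\zeta_k$ onto $\R^d$ is uniform on $B_2^d$, as it is rotationally invariant and its squared length has the Beta$(\frac d2,1)$ law. Thus $\sum\sqrt{x_k}U_k$ is distributed as the projection of the rotationally invariant vector $T = \sum\sqrt{x_k}\zeta_k$, that is, as $|T|U$ with $T$ and $U$ independent. Expanding, $\E|T|^2 = 1$ and $\E|T|^4 = 1 + \frac{2}{d+2}(1-\sum x_k^2) \leq 2$. By Lemma \ref{lm:aux}(ii),
\[
\kappa\,\E|W|^q \geq \kappa\,\E R^q\,\E|U|^q\,\E|T|^q \geq \kappa\cdot\frac{d+2}{p+d-2}\cdot\frac{d}{p+d-4}\cdot\frac12 = \tilde C_{p,d}.
\]
This proves \eqref{eq:claim}.

Finally, let $x_k(t) = \frac{1-t}{n} + ta_k^2$, which is positive for $0 < t < 1$. By \eqref{eq:schur} and \eqref{eq:claim},
\begin{align*}
\frac{\dd}{\dd t}G(x(t)) &= \frac1n\sum_{i<j}(a_i^2-a_j^2)(\partial_iG - \partial_jG)(x(t)) \\
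&\leq -\frac{2tK}{n}\sum_{i<j}(a_i^2-a_j^2)^2 = -2tK\sum_{j=1}^n\Big(a_j^2-\frac1n\Big)^2.
\end{align*}
Integrate over $(0,1)$ and let $\varepsilon \to 0$. The signs of the $a_j$ play no role, since the $\xi_j$ are symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} Baernstein II, A., Culverhouse, R. C., Majorization of sequences, sharp vector Khinchin inequalities, and bisubharmonic functions. Studia Math. 152 (2002), 231--248.

\bibitem{BMNO} Bara\'nski, A., Murawski, D., Nayar, P., Oleszkiewicz, K., On the optimal $L_p$--$L_4$ Khintchine inequality. Preprint (2025), arXiv:2503.11869.

\bibitem{Bar} Barbour, A. D., Stein's method for diffusion approximations. Probab. Theory Related Fields 84 (1990), 297--322.

\bibitem{CS} Ch\'avez, \'A., Sheng, S., Stability of Khintchine-type inequalities via log-monotonicity. Preprint (2026), arXiv:2606.19313.

\bibitem{GQ} Gao, P., Qian, J., Fourth-moment geometry of Rademacher sums. Preprint (2026), arXiv:2608.17802.

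\bibitem{GR} Goldstein, L., Reinert, G., Stein's method and the zero bias transformation with application to simple random sampling. Ann. Appl. Probab. 7 (1997), 935--952.

\bibitem{Go} G\"otze, F., On the rate of convergence in the multivariate CLT. Ann. Probab. 19 (1991), 724--739.

\bibitem{J} Jakimiuk, J., Stability of Khintchine inequalities with optimal constants between the second and the $p$-th moment for $p \geq 3$. Bernoulli 32 (2026), arXiv:2503.07001.

\bibitem{JTT} Jakimiuk, J., Tang, C., Tkocz, T., Khinchin inequalities for uniforms on spheres with a deficit. Preprint (2025), arXiv:2506.22040.

\bibitem{KK} K\"onig, H., Kwapie\'n, S., Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors. Positivity 5 (2001), 115--152.

\bibitem{MOA} Marshall, A. W., Olkin, I., Arnold, B. C., Inequalities: Theory of Majorization and Its Applications. Second edition, Springer, 2011.

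\bibitem{Sl} Slepian, D., The one-sided barrier problem for Gaussian noise. Bell System Tech. J. 41 (1962), 463--501.

\bibitem{TT} Tang, C., Tkocz, T., Szarek and Ball made simple. Preprint (2026), arXiv:2610.28384.

\bibitem{Wat} Watson, G. N., A Treatise on the Theory of Bessel Functions. Second edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
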